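\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ann}{ann}

\title{The Prime Spectrum of the $2\times 2$ Reflection Equation Algebra via Highest Weight Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Ebrahim's description of the prime spectrum of the $2\times2$ reflection equation algebra $\A$, over any field and for any $q$ that is not a root of unity. The exceptional primes $P$ are identified, together with their generators, by finding a highest weight vector inside $\A/P$. The inclusions among primes, the Dixmier--Moeglin equivalence, and the basic results on finite dimensional modules are then recovered.
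\end{abstract}

\section{Introduction}

Fix a field $k$ and a nonzero scalar $q\in k$ of infinite multiplicative order.

Reflection equation algebras deform the coordinate ring of the $n\times n$ matrices in a way that is compatible with conjugation by the quantum general linear group; see \cite{Majid}. Our subject is the $2\times 2$ case, the $k$-algebra $\A$ with generators $u_{11},u_{12},u_{21},u_{22}$ and relations
\begin{equation}\label{rels}
\begin{gathered}
u_{11}u_{22}=u_{22}u_{11},\qquad
u_{22}u_{12}=q^2u_{12}u_{22},\qquad
u_{21}u_{22}=q^2u_{22}u_{21},\\
u_{11}u_{12}=u_{12}\bigl(u_{11}+(q^{-2}-1)u_{22}\bigr),\qquad
u_{21}u_{11}=\bigl(u_{11}+(q^{-2}-1)u_{22}\bigr)u_{21},\\
u_{21}u_{12}-u_{12}u_{21}=(q^{-2}-1)u_{22}(u_{22}-u_{11}).
\end{gathered}
\end{equation}
Ebrahim \cite{E} proved that $\spec\A$ consists of the primes that contain $u_{22}$, the primes generated by central elements, and a sequence of exceptional one-parameter families, and he gave generators for the exceptional primes.

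We reprove this theorem in full from one observation. If $P$ is exceptional, then $u_{21}$ is nilpotent in $\A/P$, and its last nonzero power is a highest weight vector. The left ideal generated by that vector is a module that can be written down explicitly. It is faithful because $\A/P$ is prime, so $P$ can be read off from its matrices.

\paragraph{Brief History}
Kulish and Sklyanin \cite{KS} found the center of $\A$ and related $\A$ to $U_q(\mathfrak{sl}_2)$. Domokos and Lenagan \cite{DL} proved that it is a noetherian domain. The computation of $\spec\A$ in \cite[Section 3.3]{E} treats $\A$ as a generalized Weyl algebra in the sense of Bavula \cite{Bav}. It splits the spectrum into six pieces and handles four of them with quantum tori. For the exceptional piece it classifies all ideals of certain localized factor algebras, shows that the classification respects products, and then contracts generators back to $\A$. None of these steps is needed below. The statements in Sections \ref{sec:main} and \ref{sec:cons} are essentially those of \cite{E}, from which we also take the coordinates $u,t,d$ and the elements $r_n$ and $\pi^n_m$.

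The individual techniques have precedents. Fish and Jordan \cite[Sections 2 and 3]{FJ} study primes of ambiskew polynomial rings over an algebraically closed field, and they use the least power of a generator lying in an ideal as we do at the start of Proposition \ref{prop:key}. Praton \cite[Sections 2 and 3]{Pr}, classifying primitive ideals of generalized down-up algebras over $\mathbb{C}$, shortens elements by commutators, finds weight vectors in the image of the last nonzero power of a generator, and computes annihilators of finite dimensional modules. Realizing primitive ideals as annihilators of highest weight modules is the theme of Duflo's theorem, which Meinel \cite{Me} proves for a class of generalized Weyl algebras. The economy here comes from taking the highest weight module inside $\A/P$ and over a central domain. Primitive and nonprimitive primes are then handled together, over any field and without localizing $\A$.

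\paragraph{Paper Outline}
Section \ref{sec:gwa} gives a basis of $\A$, shows that a prime outside the two obvious families contains a power of $u_{21}$, and constructs the modules. Section \ref{sec:spec} determines the prime spectrum and draws consequences. The proof of the main result, Theorem \ref{thm:main}, uses no outside results.

\paragraph{Notation}
Modules are left modules, $\gen{\mathcal G}$ is the two-sided ideal generated by $\mathcal G$, and spectra carry the Zariski topology. In a skew Laurent ring $R[x^\pm;\sigma]$ we have $xr=\sigma(r)x$. An element $c$ with $c\A=\A c$ is regular modulo every prime $P$ not containing it, since $ca\in P$ gives $c\A a\subseteq P$, and similarly on the other side. We apply this to $u_{22}$ and to central elements.

\section{The Generalized Weyl Algebra Structure}\label{sec:gwa}

\subsection{Basic Properties}

Put
\[
u=u_{22},\quad x=u_{21},\quad y=u_{12},\quad
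t=u_{11}+q^{-2}u_{22},\quad d=u_{12}u_{21}-q^{-2}u_{11}u_{22},
\]
and let $f(T)=d+tT-T^2$. In these terms, (\ref{rels}) and the definition of $d$ say that $t$ is central and that
\begin{equation}\label{gwa}
xu=q^2ux,\qquad uy=q^2yu,\qquad xy=f(u),\qquad yx=f(q^{-2}u).
\end{equation}
The element $d$ is central too. It commutes with $u$ because $yx$ does, and the identities $x(yx)=(xy)x$ and $(yx)y=y(xy)$ reduce to $xd=dx$ and $dy=yd$. So $\A$ is the algebra over the polynomial ring $C=k[t,d]$ with generators $u,x,y$ and relations (\ref{gwa}).

For $m\geq0$ write $v_m=x^m$ and $v_{-m}=y^m$. The following lemma is a standard property of generalized Weyl algebras.

\begin{lemma}\label{lem:basis}
The elements $u^iv_m$, for $i\geq0$ and $m\in\Z$, form a $C$-basis of $\A$. For every $\p\in\spec C$, the ring $\A/\gen\p$ is a domain.
\end{lemma}

\begin{proof}
These elements span $\A$ by (\ref{gwa}). Let $D=C/\p$, and let $\sigma$ be the $D$-algebra automorphism of $D[u]$ with $\sigma(u)=q^2u$. In the domain $D[u][x^\pm;\sigma]$, the elements $u$, $x$, $x^{-1}f(u)$ satisfy (\ref{gwa}). The resulting homomorphism from $\A$ sends $v_m$ to a nonzero element of $D[u]x^m$, so the images of the $u^iv_m$ are independent over $D$. Hence its kernel is $\gen\p$, and the case $\p=0$ gives the basis.
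\end{proof}

In particular $\gen\p$ is prime, it meets $C$ in $\p$, and it contains neither $u$ nor a power of $x$.

\subsection{Ideals}

\begin{proposition}\label{prop:power}
Let $P\in\spec\A$ and $\p=P\cap C$. If $u\notin P$ and $P\neq\gen\p$, then $P$ contains a power of $x$.
\end{proposition}

\begin{proof}
Multiply an element of $P\setminus\gen\p$ on the right by a high power of $x$. Since $\A/\gen\p$ is a domain, this gives an element
\[
b=\sum_{i,j\geq0}c_{ij}u^ix^j\in P\setminus\gen\p,\qquad c_{ij}\in C.
\]
Choose such a $b$ with the fewest terms. Then no nonzero $c_{ij}$ lies in $\p$. Let $u^rx^s$ occur in $b$. The elements
\begin{align*}
bu-q^{2s}ub&=\sum(q^{2j}-q^{2s})\,c_{ij}u^{i+1}x^j,\\
xb-q^{2r}bx&=\sum(q^{2i}-q^{2r})\,c_{ij}u^ix^{j+1}
\end{align*}
lie in $P$ and have fewer terms, so they lie in $\gen\p$. As $q$ is not a root of unity, this forces $b=c_{rs}u^rx^s$. Both $c_{rs}$ and $u$ are regular modulo $P$, so $x^s\in P$.
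\end{proof}

\subsection{Representation Theory}

Fix $n\geq1$. Since $q^{2n}+1\neq0$, we may define elements of $C$ by
\[
r_n=(q^{2n}+1)^2d+q^{2n}t^2,\qquad
\lambda_j=\frac{q^{2j}\,t}{q^{2n}+1}\quad(j\in\Z).
\]
From $t=\lambda_0+\lambda_n$ we get
\begin{equation}\label{factor}
f(T)=\frac{r_n}{(q^{2n}+1)^2}-(T-\lambda_0)(T-\lambda_n).
\end{equation}
Let
\[
\Sigma_n=\{\p\in\spec C\mid r_n\in\p,\ t\notin\p\}.
\]
If $\p\in\Sigma_n$, then in the domain $C/\p$
\begin{equation}\label{roots}
\text{the $\lambda_j$ are distinct and nonzero, and $f(\lambda_j)=0$ only for $j=0,n$.}
\end{equation}

Let $V_n$ be the free module over $C/\gen{r_n}$ with basis $e_1,\dots,e_n$, and set $e_0=e_{n+1}=0$. For $1\leq j\leq n$ define
\begin{equation}\label{action}
ue_j=\lambda_je_j,\qquad ye_j=e_{j+1},\qquad xe_j=f(\lambda_{j-1})e_{j-1}.
\end{equation}
These operators satisfy (\ref{gwa}), because $\lambda_{j+1}=q^2\lambda_j$ and $f(\lambda_0)=f(\lambda_n)=0$ modulo $r_n$. So $V_n$ is an $\A$-module. For $\p\in\Sigma_n$, write $V_n(\p)=V_n/\p V_n$.

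Finally, for $m\in\Z$ put
\[
J_m=\{j\in\Z\mid 1\leq j\leq n,\ 1\leq j+m\leq n\},\qquad
\pi^n_m=\prod_{j\in J_m}(u-\lambda_j),
\]
so that $\pi^n_m=1$ when $|m|\geq n$, and define the ideal
\[
P_n(\p)=\gen{\pi^n_mv_m\mid -n\leq m\leq n}+\gen\p .
\]

\begin{proposition}\label{prop:module}
Let $\p\in\Sigma_n$, $D=C/\p$, and $V=V_n(\p)$.
\begin{enumerate}
\item Every nonzero submodule of $V$ contains $cV$ for some nonzero $c\in D$.
\item $\ann_\A V=P_n(\p)$.
\item $P_n(\p)$ is prime and meets $C$ in $\p$. It contains $x^n$ and $y^n$, but not $u$, $t$, or $x^{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a nonzero vector, and let $e_j$ be the last basis vector occurring in it. By (\ref{roots}), $x^{j-1}$ sends it to $ce_1$ with $c\neq0$, and $ce_1$ generates $cV$.

(2) By (\ref{roots}) and (\ref{action}), $v_m$ sends $e_{j+m}$ to a nonzero multiple of $e_j$ for $j\in J_m$, and it kills the other basis vectors. Write $a\in\A$ as $\sum_m g_m(u)v_m$ with $g_m\in C[T]$. For $j\in J_m$, the $(j,j+m)$ entry of the matrix of $a$ on $V$ is then $g_m(\lambda_j)$ times a nonzero element of $D$. So $aV=0$ if and only if $g_m(\lambda_j)=0$ in $D$ for all $m$ and all $j\in J_m$. The $\lambda_j$ are distinct elements of a domain, so this means that $\pi^n_m$ divides $g_m(u)$ in $D[u]$ for all $m$. Thus
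\[
\ann_\A V=\sum_{m\in\Z}C[u]\,\pi^n_mv_m+\gen\p .
\]
The terms with $|m|>n$ are multiples of $x^n=\pi^n_nv_n$ or $y^n=\pi^n_{-n}v_{-n}$, so this ideal is $P_n(\p)$.

(3) Let $I,I'$ be ideals with $II'V=0$ and $I'V\neq0$. By (1), $cIV=0$ for some nonzero $c\in D$, and so $IV=0$. Hence $\ann_\A V$ is prime. The other assertions are immediate from (\ref{roots}) and (\ref{action}).
\end{proof}

\section{Prime Spectrum}\label{sec:spec}

\subsection{Primes That Contain a Power of $x$}

\begin{proposition}\label{prop:key}
Let $P\in\spec\A$ and $\p=P\cap C$. Suppose that $u\notin P$, and that $x^n\in P$ and $x^{n-1}\notin P$ for some $n\geq1$. Then $\p\in\Sigma_n$ and $P=P_n(\p)$.
\end{proposition}

\begin{proof}
Work in $\A/P$, and let $w=x^{n-1}\neq0$. Then
\[
f(q^{-2}u)\,w=yx^n=0,\qquad f(q^{2n-2}u)\,w=x^{n-1}f(u)=x^ny=0.
\]
Subtracting gives
\[
q^{-4}(q^{4n}-1)\,u\,(u-\lambda_1)\,w=0 .
\]
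Since $u$ is regular, $\lambda_1w=uw\neq0$, and so $t\notin P$. The first equation now reads $f(\lambda_0)w=0$, so $r_n\in P$ by (\ref{factor}). Thus $\p\in\Sigma_n$.

For $j\geq1$ let $w_j=y^{j-1}w$. The relations (\ref{gwa}) give
\[
uw_j=\lambda_jw_j,\qquad yw_j=w_{j+1},\qquad xw_1=0,\qquad xw_{j+1}=f(\lambda_j)w_j .
\]
In particular
\[
0=x^nw_{2n+1}=f(\lambda_{2n})\cdots f(\lambda_{n+1})\,w_{n+1},
\]
and so $w_{n+1}=0$ by (\ref{roots}). Comparing with (\ref{action}), we see that $e_j\mapsto w_j$ defines an $\A$-module homomorphism $V_n(\p)\to\A/P$. It is injective, for otherwise Proposition \ref{prop:module}(1) would give $cw=0$ with $c\in C\setminus P$. So $V_n(\p)$ is isomorphic to a nonzero left ideal of the prime ring $\A/P$. Such a left ideal is faithful, and therefore $P=\ann_\A V_n(\p)=P_n(\p)$.
\end{proof}

\subsection{The Prime Spectrum of $\A$}\label{sec:main}

As in \cite{E}, let
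\begin{align*}
T_1&=\{P\in\spec\A\mid u\in P\},\\
T_2&=\{P\in\spec\A\mid P=\gen{P\cap k[t,d]}\},\\
T_{3n}&=\{P\in\spec\A\mid u,t\notin P,\ x^n\in P,\ x^{n-1}\notin P\}\qquad(n\geq1).
\end{align*}

\begin{theorem}[Ebrahim]\label{thm:main}
The sets $T_1$, $T_2$, and $T_{3n}$ for $n\geq1$ partition $\spec\A$, and the following maps are homeomorphisms:
\begin{itemize}
\item $\spec k[u_{11},u_{12},u_{21}]\to T_1$,\quad $\p\mapsto\gen u+\gen\p$;
\item $\spec k[t,d]\to T_2$,\quad $\p\mapsto\gen\p$;
\item $\spec k[t^\pm]\to T_{3n}$,\quad
$\p\mapsto\gen{\pi^n_mv_m\mid -n\leq m\leq n}+\gen{r_n}+\gen{\p\cap k[t]}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basis}, $T_2=\{\gen\p\mid\p\in\spec C\}$, and no member of $T_2$ contains $u$ or a power of $x$. Hence the sets are pairwise disjoint. A prime outside $T_1\cup T_2$ contains a power of $x$ by Proposition \ref{prop:power}. Propositions \ref{prop:key} and \ref{prop:module}(3) show that it lies in some $T_{3n}$, and that $T_{3n}=\{P_n(\p)\mid\p\in\Sigma_n\}$.

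Setting $u=0$ in (\ref{rels}) gives $\A/\gen u\cong k[u_{11},u_{12},u_{21}]$, which settles $T_1$. Since $C/\gen{r_n}\cong k[t]$, the map $\p\mapsto\gen{r_n}+\gen{\p\cap k[t]}$ is a homeomorphism $\spec k[t^\pm]\to\Sigma_n$. It remains to consider the bijections
\[
\spec C\to T_2,\ \ \p\mapsto\gen\p,\qquad\qquad \Sigma_n\to T_{3n},\ \ \p\mapsto P_n(\p).
\]
Each has inverse $P\mapsto P\cap C$, which is continuous. Each has the form $\p\mapsto\ann_\A(M/\p M)$, where $M=\A$ is free over $C$ or $M=V_n$ is free over $C/\gen{r_n}$. An ideal $I$ of $\A$ kills $M/\p M$ exactly when all matrix entries of the elements of $I$, acting on $M$, vanish modulo $\p$. This is a closed condition on $\p$, so both bijections are continuous.
\end{proof}

\subsection{Consequences}\label{sec:cons}

The sets $\Sigma_n$ are pairwise disjoint: for $\p\in\Sigma_n$, the two roots of $f$ in $C/\p$ have ratio $q^{\pm2n}$, and this determines $n$. So the primes outside $T_1$ that meet $C$ in a given $\p$ are $\gen\p$ and at most one other, namely $P_n(\p)$ when $\p\in\Sigma_n$.

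Because $\A$ is noetherian \cite[Proposition 3.1]{DL}, the topology of the whole spectrum is determined by the inclusions among primes. Let $\m=\gen{u_{11},u_{12},u_{21},u_{22}}$, and define $\phi:C\to k[u_{11},u_{12},u_{21}]$ by $t\mapsto u_{11}$ and $d\mapsto u_{12}u_{21}$.

\begin{proposition}
The inclusions among the primes of $\A$ are the following.
\begin{enumerate}
\item The primes containing $\gen u+\gen\p\in T_1$ are the $\gen u+\gen{\p'}$ with $\p\subseteq\p'$.
\item The primes containing $\gen\p\in T_2$ are the $\gen{\p'}$ and $P_n(\p')$ with $\p\subseteq\p'$, and the $\gen u+\gen{\p'}\in T_1$ with $\phi(\p)\subseteq\p'$.
\item The primes containing $P_n(\p)$ are the $P_n(\p')$ with $\p\subseteq\p'\in\Sigma_n$, together with $\m$ in the case $\p=\gen{r_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is clear. Part (2) holds because a prime $Q$ contains $\gen\p$ if and only if $Q\cap C\supseteq\p$, and $\phi$ is reduction modulo $u$.

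For (3), let $Q\supseteq P_n(\p)$ be prime, so that $x^n,y^n,r_n\in Q$. If $u\notin Q$, then $Q=P_{n'}(\p')$ for some $n'$ and $\p'\supseteq\p$. Here $r_n\in\p'$ and $t\notin\p'$, so $n'=n$. If $u\in Q$, then $\A/Q$ is a commutative domain, in which $x,y,d,t$ vanish in turn, so $Q=\m$. Conversely, $\p\subseteq\p'$ gives $P_n(\p)\subseteq P_n(\p')$. All $\pi^n_mv_m$ lie in $\m$, and the only member of $\Sigma_n$ contained in $\m$ is $\gen{r_n}$.
\end{proof}

A prime $P$ is \emph{locally closed} if it is not the intersection of the primes properly containing it. It is \emph{rational} if the center of the Goldie quotient ring of $\A/P$ is algebraic over $k$. We use the following standard result \cite[II.7.15 and II.7.17]{BG}. Suppose that a noetherian $k$-algebra is built from $k$ by finitely many steps $S\subseteq S\langle a\rangle$, each adjoining one element $a$ with $Sa+S=aS+S$. Then its locally closed primes are primitive, and its primitive ideals are rational. This applies to $\A$, by adjoining $t,d,u,x,y$ in that order.

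\begin{theorem}
For a prime ideal of $\A$, the conditions locally closed, primitive, and rational are equivalent. They hold exactly for the maximal ideals in $T_1$ and for the primes $\gen\p$ and $P_n(\p)$ with $\p$ maximal in $C$.
\end{theorem}

\begin{proof}
Let $P$ be rational. A commutative domain that is algebraic over $k$ is a field. So $\p=P\cap C$ is maximal in $C$, and if $P\in T_1$ then $P$ is itself maximal. Thus $P$ is on the list.

It remains to show that the listed primes are locally closed. This is clear for maximal ideals, so let $P\notin T_1$ with $\p=P\cap C$ maximal. Any prime $Q\supsetneq P$ meets $C$ in $\p$. Hence either $u\in Q$, or else $P=\gen\p$ and $Q=P_n(\p)$, with $n$ determined by $\p$. If the second case never occurs, all such $Q$ contain $u\notin P$. If it does occur, they all contain $ux^n\notin P$.
\end{proof}

The same modules give the finite dimensional representation theory, which is treated in \cite[Sections 3.1 and 3.2]{E} for algebraically closed $k$.

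\begin{corollary}
\begin{enumerate}
\item The modules $V_n(\p)$, for $n\geq1$ and $\p\in\Sigma_n$ maximal in $C$, are a complete and irredundant list of the finite dimensional simple $\A$-modules not killed by $u$.
\item If a finite dimensional $\A$-module $M$ is semisimple over $C[u]$ and $u$ acts invertibly on it, then $M$ is semisimple over $\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The listed modules are simple and have distinct annihilators, by Proposition \ref{prop:module}. The annihilator of a finite dimensional simple module not killed by $u$ has finite codimension, so it is not in $T_2$. It is therefore some $P_n(\p)$ with $\p$ maximal. The finite dimensional prime algebra $\A/P_n(\p)$ is simple artinian, so it has only one simple module.

(2) The module $M$ is a sum of $\A$-submodules that are killed by maximal ideals of $C$, so we may assume that $M\neq0$ is killed by one such ideal $\p$. By (1), every composition factor is $V_n(\p)$ for a single $n$. Thus $u$ is diagonalizable on $M$ over $C/\p$, with eigenvalues $\lambda_1,\dots,\lambda_n$. Since $v_m$ maps the $\lambda_{j+m}$-eigenspace into the $\lambda_j$-eigenspace, $\pi^n_mv_mM=0$ for all $m$. So $M$ is a module over the simple artinian ring $\A/P_n(\p)$.
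\end{proof}

\begin{thebibliography}{9}

\bibitem{Bav}
V. V. Bavula, \emph{Generalized Weyl algebras and their representations}, St. Petersburg Math. J. \textbf{4} (1993), 71--92.

\bibitem{BG}
K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

\bibitem{DL}
M. Domokos and T. H. Lenagan, \emph{Quantized trace rings}, Q. J. Math. \textbf{56} (2005), 507--523.

\bibitem{E}
E. Ebrahim, \emph{The prime spectrum and representation theory of the $2\times2$ reflection equation algebra}, arXiv:1801.05369.

\bibitem{FJ}
C. D. Fish and D. A. Jordan, \emph{Prime spectra of ambiskew polynomial rings}, Glasgow Math. J. \textbf{61} (2019), 49--68; arXiv:1611.09730.

\bibitem{KS}
P. P. Kulish and E. K. Sklyanin, \emph{Algebraic structures related to reflection equations}, J. Phys. A \textbf{25} (1992), 5963--5975.

\bibitem{Majid}
S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

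\bibitem{Me}
J. Meinel, \emph{Duflo theorem for a class of generalized Weyl algebras}, arXiv:1405.3917.

\bibitem{Pr}
I. Praton, \emph{Primitive ideals of noetherian generalized down-up algebras}, arXiv:1003.2361.

\end{thebibliography}

\end{document}
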